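\documentclass[12pt,oneside]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\pop}{{\sc Partial Order Production}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\Visit}{\mbox{\sc Visit}}

\title{Partial Order Production\\ within a Linear Term of the Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em partial order production}, $n$ keys with an unknown linear order must be placed on the elements of a given poset so that all its relations hold. Cardinal, Fiorini, Joret, Jungers and Munro (SIAM J.\ Comput.\ 39, 2010) solved this problem with $ITLB+o(ITLB)+O(n)$ comparisons, where $ITLB$ is the information-theoretic lower bound. They asked whether $ITLB+O(n)$ comparisons suffice, and showed that no reduction to a weak order can achieve this.

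We give a deterministic algorithm that makes $ITLB+O(n)$ comparisons in the worst case and runs in time $O(n^3)$. The linear term is unavoidable. As a special case, we remove the lower-order term from the deterministic bound of Kaligosi, Mehlhorn, Munro and Sanders for multiple selection.

The algorithm represents the target poset by dyadic intervals, sweeps them from left to right, and draws the keys from a heap in which subtrees can be temporarily reserved. A packing argument shows that the reservations that fail have linear total cost.
\end{abstract}

\section{Introduction}

This paper is about the \pop\ problem:\smallskip

{\it The input is a known poset $P=(V,\leqslant_P)$ on $n$ elements and a set $T$ of $n$ distinct keys, whose linear order is accessible only through comparisons. Find a bijection $f:V\to T$ such that $f(u)<f(v)$ whenever $u<_P v$.}\smallskip

We call the elements of $V$ {\em slots}. Suitable choices of $P$ give sorting, selection and heap construction. Multiple selection arises when $P$ is a {\em weak order}, that is, a sequence of antichains ({\em layers}), each lying entirely below the next.

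The poset is given by its Hasse diagram, and $m$ denotes $n$ plus the number of its arcs. Following Cardinal {\it et al.}~\cite{CFJJM10}, we separate a {\em preprocessing phase}, which looks only at $P$, from an {\em ordering phase}, which compares keys. Logarithms are binary, and all constants hidden in asymptotic notation are absolute.

\paragraph{The lower bound}
Let $e(P)$ be the number of linear extensions of $P$. A fixed bijection is a correct answer for exactly $e(P)$ of the $n!$ linear orders on $T$. Counting the leaves of a decision tree therefore gives the following.

\begin{theorem}[\cite{S76,A81,Y89}]
Producing $P$ takes at least $ITLB:=\log n!-\log e(P)$ comparisons in the worst case.
\end{theorem}

\paragraph{History and contribution}
Sch\"onhage~\cite{S76} introduced the problem in 1976. Yao~\cite{Y89} proved in 1989 that $O(ITLB+n)$ comparisons suffice, and asked for a polynomial-time algorithm with this guarantee. Cardinal, Fiorini, Joret, Jungers and Munro~\cite{CFJJM10} gave one that runs in time $O(nm)=O(n^3)$ and makes
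$$
ITLB+o(ITLB)+O(n)
$$
comparisons. To our knowledge, this has remained the best bound.

Their algorithm extends $P$ to a weak order and then calls the multiple selection algorithm of Kaligosi, Mehlhorn, Munro and Sanders~\cite{KMMS05}. Both steps contribute to the term $o(ITLB)$. In Section~4 of their paper they ask whether this term can be dropped. They also prove that, on some posets, every algorithm that starts by fixing a weak order extension makes $ITLB+\Omega(n\log\log n)$ comparisons.

We answer their question affirmatively. Our main result, Theorem~\ref{th-main}, is a deterministic algorithm that makes
$$
ITLB+O(n)
$$
comparisons in the worst case, within the same $O(nm)$ time. This determines the comparison complexity of every target poset up to an additive $O(n)$.

\paragraph{Main ideas}
Suppose first that $P$ is a weak order. Put the keys in a binary heap and produce the layers from the lowest up. For a layer of size $k$, Frederickson's algorithm~\cite{F93} finds the $k$ smallest keys with $O(k)$ comparisons. Filling the hole left by a key costs at most its height, and the heights of $k$ distinct nodes sum to at most $k\log(n/k)+O(k)$. Summing over the layers gives $ITLB+O(n)$.

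For a general poset, we give each slot a dyadic subinterval of $[0,1)$, viewed as the period of time in which the slot must be filled. A slot whose interval has length $2^{-d}$ may spend about $d$ comparisons, so it needs a key from height about $d$ in the heap. To serve $k$ such slots, we set aside a subtree with about $k2^d$ leaves and take its $k$ smallest keys as candidates. A candidate is accepted if the sweep passes it during the first half of the interval. Slots left unfilled try again in the second half. A failed attempt has occupied at least $k2^d$ of the $n$ leaves for a time $2^{-d-1}$, and hence there are at most $2n$ retries in all. If too few leaves are available for a reservation, then the remaining heap is so shallow that we can afford to take the smallest keys directly.

\paragraph{Related problems}
For multiple selection with information-theoretic bound $B$, Dobkin and Munro~\cite{DM81} used $O(B+n)$ comparisons. Kaligosi {\it et al.}~\cite{KMMS05} obtained $B+O(n)$ in expectation with a randomized algorithm, and $B+o(B)+O(n)$ deterministically; see Brodal and Wild~\cite{BW24} for a recent overview. Corollary~\ref{cor-ms} gives $B+O(n)$ deterministically.

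Sandlund and Zhang~\cite{SZ22} extract the $k$ smallest keys of a priority queue in time $O(k\log(n/k))$, by combining heap selection with a bound on the total rank of $k$ nodes. The argument for weak orders above follows the same plan. It achieves leading constant one because selection in a binary heap costs only $O(k)$.

Kahn and Kim~\cite{KK95} introduced poset entropy as a tool for sorting under partial information, where the poset describes what is known at the start. Cardinal {\it et al.}~\cite{CFJJM13} later treated that problem using greedy chain decompositions.

\paragraph{Overview}
Section~\ref{sec-entropy} describes the preprocessing phase, which approximates the entropy of $P$ within an additive constant and produces the dyadic intervals. Section~\ref{sec-algorithm} presents the ordering phase and proves the main result. Section~\ref{sec-tight} shows that a linear term is needed, even for posets with large $ITLB$.

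\section{Entropy and Dyadic Extensions}
\label{sec-entropy}

The stable set polytope of the comparability graph of $P$ is (see~\cite{C75})
$$
\STAB(P)=\Big\{x\in\mathbb R_+^V:\ \sum_{v\in C}x_v\le 1\text{ for every chain $C$ of $P$}\Big\},
$$
and the {\em entropy} of $P$ is
$$
H(P):=\min_{x\in\STAB(P)}-\frac1n\sum_{v\in V}\log x_v .
$$
It is tied to the lower bound by an estimate of Kahn and Kim (see also \cite[Lemma~1]{CFJJM10}).

\begin{lemma}[\cite{KK95}]
\label{lem-KK}
Every $n$-element poset $P$ satisfies $nH(P)-n\log e\le ITLB\le nH(P)$.
\end{lemma}

A {\em dyadic interval} of {\em depth} $d\ge0$ is an interval $J=[i2^{-d},(i+1)2^{-d})$, where $i$ and $d$ are integers and $0\le i<2^d$. We write $d(J)$ for its depth. A {\em dyadic extension} of $P$ is a family $(J_v)_{v\in V}$ of dyadic intervals such that $J_u$ lies entirely to the left of $J_v$ whenever $u<_Pv$.

\begin{theorem}
\label{th-dyadic}
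In time $O(nm)$ one can compute a dyadic extension of $P$ with
$$
\sum_{v\in V}d(J_v)\le nH(P)+6n
\qquad\text{and}\qquad
\max_{v\in V}d(J_v)\le\lceil\log(2n+1)\rceil+3 .
$$
\end{theorem}

The greedy coloring used in~\cite{CFJJM10} can miss the entropy by $\Omega(\log\log n)$, which is too much here. We use instead an iteration in the style of Frank and Wolfe~\cite{FW56}. The passage from a point of $\STAB(P)$ to intervals, at the end of the proof, is that of~\cite[Section~3]{CFJJM10}.

\begin{proof}[Proof of Theorem~\ref{th-dyadic}]
Give each slot $v$ a counter $c_v$, initially $1$, and the weight $w_v:=2^{-\lceil\log c_v\rceil}$. Repeat $2n$ times: find a chain of maximum weight and increment the counters of its slots. After $i$ rounds, let $\lambda_i$ be the maximum weight of a chain, and let
$$
\gamma_i:=H(P)-\frac1n\sum_{v\in V}\log c_v .
$$
The sequence $(\lambda_i)$ is nonincreasing. We claim that
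\begin{equation}
\label{eq-three}
\gamma_{2n}\ge-\log 3,\qquad
\lambda_i\ge 2^{\gamma_i-1},\qquad
\gamma_{i+1}\le\gamma_i-\lambda_i/n .
\end{equation}
For the first inequality, let $x$ attain $H(P)$. The final vector $c$ is a sum of $3n$ characteristic vectors of chains, $n$ of them singletons. Thus $\sum_v c_vx_v\le 3n$, and concavity gives $-\gamma_{2n}=\frac1n\sum_v\log(c_vx_v)\le\log3$. The second inequality holds because $w/\lambda_i\in\STAB(P)$ and $w_v\ge1/(2c_v)$. The third holds because $\log(1+1/c_v)\ge1/c_v\ge w_v$.

The last two inequalities in~\eqref{eq-three} yield
$$
2^{-\gamma_{i+1}}\ge 2^{-\gamma_i}\Big(1+\frac{\lambda_i\ln2}{n}\Big)\ge 2^{-\gamma_i}+\frac{\ln 2}{2n}.
$$
Hence $2^{-\gamma_n}\ge(\ln2)/2>1/3$, that is, $\gamma_n<\log 3$. Using~\eqref{eq-three} again,
$$
\lambda_{2n}\le\frac1n\sum_{i=n}^{2n-1}\lambda_i\le\gamma_n-\gamma_{2n}<2\log3<4 .
$$
So the final weights give a point $\tilde x:=w/4$ of $\STAB(P)$.

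Let $y_v$ be the maximum $\tilde x$-weight of a chain with top element $v$. The interval $[y_v-\tilde x_v,y_v)$ is contained in $[0,1)$, and $u<_Pv$ implies $y_u\le y_v-\tilde x_v$. Since $\tilde x_v$ is a power of two, this interval contains a dyadic interval $J_v$ of length $\tilde x_v/2$. We obtain a dyadic extension with $d(J_v)=\lceil\log c_v\rceil+3$. The bound on the maximum depth follows from $c_v\le 2n+1$, and
$$
\sum_{v\in V} d(J_v)\le n\big(H(P)-\gamma_{2n}\big)+4n\le nH(P)+6n .
$$
Each round, as well as the computation of $y$, is a longest path computation in the Hasse diagram. It takes $O(m)$ operations on numbers of $O(\log n)$ bits.
\end{proof}

\section{An Algorithm with a Linear Additive Term}
\label{sec-algorithm}

Fix the dyadic extension $(J_v)$ of Theorem~\ref{th-dyadic}, and let $h:=\lceil\log(2n+1)\rceil+3$. All depths are at most $h$, and $n<2^h=O(n)$. We show how to produce $P$ with $\sum_v d(J_v)+O(n)$ comparisons.

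A rooted tree with one key per node is {\em heap-ordered} if every key is smaller than the keys of its children. We use the following result of Frederickson; for the version with arbitrary degree, see Kaplan, Kozma, Zamir and Zwick~\cite[Section~3.2]{KKZZ19}.

\begin{theorem}[\cite{F93,KKZZ19}]
\label{th-select}
In a heap-ordered tree whose nodes have at most $\Delta$ children, the set of the $k$ smallest keys can be found deterministically in $O(\Delta k)$ time and comparisons.
\end{theorem}

Missing children count as $+\infty$, so ``the $k$ smallest keys'' means all the keys when there are fewer than $k$. As in~\cite{KKZZ19}, we can {\em join} $s$ heap-ordered trees into one by building a binary heap on their roots. This takes $O(s)$ comparisons and adds at most two children to any node. Selecting and joining use auxiliary pointers and leave the original trees unchanged.

\paragraph{Auxiliary forest}
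The keys not yet assigned to slots are stored in a forest with exactly $n$ leaves. It consists of one {\em main tree} and some {\em side trees}. The main tree is formed by the $N$ leftmost leaves of a complete binary tree of height $h$, together with their ancestors. The number $N$ varies, and may be zero. Each side tree is a complete binary tree with $2^j$ leaves, for some $j<h$. The {\em level} $\ell(z)$ of a node $z$ is its distance to the leaves below it. A tree of the forest with $L$ leaves has at most $L/2^\ell+1$ nodes at level $\ell$.

Every key has its own permanent {\em home} leaf. As in a priority search tree~\cite{M85}, it is stored at its home or at an ancestor of its home. A node $z$ may store several keys, which form a sorted list $Q(z)$. Let $r(z)$ be the number of keys that have their home in the subtree of $z$ and are stored at $z$ or at an ancestor of $z$. We maintain three invariants, for every node $z$:
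\begin{enumerate}
\item[(I1)] The keys of $Q(z)$ are smaller than all keys stored at proper descendants of $z$.
\item[(I2)] If $Q(z)$ is empty, then no key is stored in the subtree of $z$.
\item[(I3)] $r(z)\le h-\ell(z)+1$. In particular, $|Q(z)|\le h-\ell(z)+1$.
\end{enumerate}
By (I1) and (I2), the keys in any one tree form a heap-ordered binary tree. Indeed, make each key the parent of its successor in its list, and make the last key of $Q(z)$ the parent of the first keys at the children of $z$. Thus Theorem~\ref{th-select} applies to every tree of the forest.

We count comparisons with the potential
$$
\Phi:=\sum_z\big(\max\{|Q(z)|-1,0\}\big)^2-\sum_z\ell(z)\,|Q(z)| .
$$
The {\em cost} of an operation is the number of comparisons it makes plus the change in $\Phi$.

\begin{lemma}
\label{lem-repair}
If {\rm(I1)} and {\rm(I3)} hold, then all three invariants can be established at cost at most $0$. Trees that already satisfy {\rm(I2)} are not modified.
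\end{lemma}
\begin{proof}
Let $z$ be a node of lowest level violating (I2). Its children satisfy (I1) and (I2), so the smallest key below $z$ is first in the list of a child. Find this key with at most one comparison, and move it to $Q(z)$. This preserves (I1). The first sum in $\Phi$ does not increase and the second increases by one, so the cost is at most $0$.

The only value of $r$ that changes is $r(z)$. If $z$ is a root, it becomes $1$. Otherwise let $z'$ be the parent of $z$. Since $Q(z)$ was empty, every key previously counted by $r(z)$ is also counted by $r(z')$. So now $r(z)\le r(z')+1\le h-\ell(z)+1$, and (I3) is preserved.

Repeat this until (I2) holds. The process ends because keys only move up.
\end{proof}

The next lemma is where the leading constant one comes from.

\begin{lemma}
\label{lem-delete}
Let $X$ be any set of keys stored in a tree with $L$ leaves, and let $d\in\{0,\dots,h\}$. Then $X$ can be deleted, maintaining the invariants, at cost at most
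$$
d\,|X|+O\big(L/2^d+(h-d+1)^3\big).
$$
\end{lemma}
\begin{proof}
Remove the keys from their lists, keeping all the nodes. This uses no comparisons and preserves (I1) and (I3). Then apply Lemma~\ref{lem-repair}. It remains to bound the change in $\Phi$ caused by the removal.

Suppose that $b\ge1$ keys leave $Q(z)$, and let $\delta:=\max\{\ell(z)-d,0\}$. The term of $z$ in the first sum drops by at least $(b-1)^2$. Hence $z$ contributes at most
$$
b\,\ell(z)-(b-1)^2\le bd+\delta+(b-1)\delta-(b-1)^2\le bd+\delta+\delta^2 .
$$
Summing over the nodes, the change is at most
$$
d\,|X|+\sum_{\delta=1}^{h-d}\Big(\frac{L}{2^{d+\delta}}+1\Big)(\delta+\delta^2),
$$
which gives the claim.
\end{proof}

\begin{lemma}
\label{lem-detach}
Each of the following operations can be performed, maintaining the invariants, at cost $O((h-j+1)^3)$:
\begin{itemize}
\item if $N\ge2^j$, {\em detach} some side tree with $2^j$ leaves from the main tree;
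\item {\em attach} a given side tree with $2^j$ leaves to the main tree.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s:=h-j+1$ and $a:=\lfloor N/2^j\rfloor$. Number the positions at level $j$ from left to right. Positions $1,\dots,a$ carry complete subtrees, position $a+1$ may carry an incomplete one, and the others are vacant. Let $A$ be the set of nodes of the main tree that are proper ancestors of any of the positions $a$, $a+1$, $a+2$. It is closed under taking ancestors, and $|A|\le3s$.

We first empty $A$. Each key stored in $A$ moves down towards its home, and stops at the first node outside $A$. The keys arriving at a node $z$ come from ancestors of $z$. By (I1), their relative order is known, and they are smaller than all keys in the subtree of $z$. So we can put them at the front of $Q(z)$ without comparisons, and (I1) is preserved. The value of $r$ becomes zero on $A$ and is unchanged elsewhere, so (I3) is preserved too.

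Only $O(s)$ lists are affected, all at levels at least $j$. By (I3), each has at most $s$ keys, both before and after the move. Thus $O(s^2)$ keys descend by at most $s$ levels each, and each of the two sums in $\Phi$ changes by $O(s^3)$.

To detach, remove the subtree at position $a$ and move the incomplete subtree, if any, into its place. To attach, move the incomplete subtree, if any, to position $a+2$ and put the side tree at position $a+1$. There is room for this, since $N+2^j\le n<2^h$. In both cases, discard internal nodes left without leaves below them, and create missing ancestors with empty lists.

The main tree now has the required shape. All old and new proper ancestors of the moved subtrees have empty lists. Hence each key is still stored at or above its home, (I1) and (I3) still hold, and the rearrangement does not change $\Phi$. We finish by applying Lemma~\ref{lem-repair}.
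\end{proof}

\paragraph{Reservations}
Every slot $v$ has a {\em current interval}, initially $J_v$. Every unassigned key is either {\em free} or a {\em candidate}. We denote by $\mu$ the smallest free key, with $\mu=+\infty$ if there is none. A key is deleted from the forest when it is assigned to a slot.

Initially $N=n$, and all keys are free and stored at their homes. We apply Lemma~\ref{lem-repair} and call $\Visit([0,1))$, where $\Visit(J)$ is the procedure below. The {\em slots of $J$} are those whose current interval is $J$ when $\Visit(J)$ is called. Let $k=k_J$ be their number, and let $d:=d(J)$.

\begin{enumerate}
\item If $k\ge1$, let $j:=d+\lceil\log k\rceil$, so that $k2^d\le2^j<2k2^d$, and do one of the following.
\begin{enumerate}
\item If $N\ge2^j$, {\em open a reservation} for $J$. Detach a side tree with $2^j$ leaves, and declare its $k$ smallest keys to be the candidates of $J$.
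\item If $N<2^j$, {\em serve} $J$. Find the set $X$ of the $k$ smallest free keys in the whole forest, and assign them to the slots of $J$. An open reservation is {\em hit} if its side tree contained a key of $X$. Close every hit reservation: assign its candidates to its slots, and attach its side tree.
\end{enumerate}
\item If $d=h$, return. Otherwise, call $\Visit$ on the left half of $J$.
\item If $J$ still has an open reservation, this reservation {\em expires} and is closed as follows. Assign its candidates smaller than $\mu$ to distinct slots of $J$, make its other candidates free, and attach its side tree. The slots of $J$ that remain unfilled {\em move}: their current interval becomes the right half of $J$.
\item Call $\Visit$ on the right half of $J$.
\end{enumerate}

All keys in the main tree are free. Also, when $\Visit(J)$ is called, every open reservation belongs to an interval properly containing $J$. In particular, there is at most one open reservation of each depth.

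\begin{lemma}
\label{lem-correct}
The procedure is well defined, fills every slot, and produces $P$.
\end{lemma}
\begin{proof}
There are always as many unassigned keys as unfilled slots, and an open reservation has no more candidates than slots. So at least $k$ free keys exist in step~1(b). The side tree of a hit reservation contained a free key, so this reservation has exactly as many candidates as slots. A slot that moves goes to the interval visited next. At depth $h$ we have $2^j>n$, so step~1(b) is used. Hence every slot is eventually filled.

Next, $\mu$ never decreases, because the only keys that become free again are those found to be larger than $\mu$ in step~3. Moreover, every assigned key is smaller than $\mu$ at the end of the step that assigns it. This is clear for step~3 and for the set $X$ of step~1(b). It also holds for the candidates of a hit reservation, since they are smaller than a key of $X$.

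Let $J^*_v\subseteq J_v$ be the last current interval of the slot $v$. Its key $f(v)$ was free when $\Visit(J_v^*)$ was called, and was assigned before this call returned. Therefore
$$
\big(\mu\text{ at the start of }\Visit(J^*_v)\big)\ \le\ f(v)\ <\ \big(\mu\text{ at the end of }\Visit(J^*_v)\big).
$$
If $u<_Pv$, then $J^*_u$ lies entirely to the left of $J^*_v$, so $\Visit(J^*_u)$ returns before $\Visit(J^*_v)$ is called. It follows that $f(u)<f(v)$.
\end{proof}

\begin{lemma}
\label{lem-packing}
The slots make at most $2n$ moves in total. Consequently,
$$
\sum_J k_J\le3n\qquad\text{and}\qquad\sum_{v\in V}d(J^*_v)\le\sum_{v\in V}d(J_v)+2n .
$$
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the set of intervals whose reservation expires. The number of moves is at most $\sum_{J\in\mathcal E}k_J$.

Consider the $2^h$ moments at which $\Visit$ is called on an interval of depth $h$. At each of them, the side trees have at most $n$ leaves in total. The side tree of an interval $J\in\mathcal E$ has at least $k_J2^{d(J)}$ leaves. It stays detached throughout the visit of the left half of $J$, which includes $2^{h-d(J)-1}$ of these moments. Hence
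$$
\sum_{J\in\mathcal E}k_J2^{d(J)}\cdot2^{h-d(J)-1}\le n2^h,
$$
that is, $\sum_{J\in\mathcal E}k_J\le2n$. The two consequences follow because each move adds one to $\sum_Jk_J$ and one to the depth of a current interval.
\end{proof}

\paragraph{Implementation and complexity}
It remains to explain how $\mu$ and $X$ are found. When a reservation with $k$ slots is opened, its candidates form the top part of the heap-ordered binary tree of its keys. Without them, this tree falls into at most $k+1$ subtrees. We join these, with $O(k)$ comparisons, into a heap-ordered tree with at most four children per node. It contains exactly the free keys of the side tree. It remains valid because the side tree is not modified before the step that closes the reservation.

Let $g_i$ be the smallest free key in the side tree of the open reservation of depth $i$, or $+\infty$ if there is no such key. This is the root of the joined tree. We maintain the prefix minima
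$$
p_i:=\min\{g_0,\dots,g_i\}\qquad(0\le i\le h),
$$
and set $p_i:=+\infty$ for $i<0$. After a step that opens or closes reservations, updating them takes at most $h-i+1$ comparisons, where $i$ is the smallest depth concerned. The key $\mu$ is then the smaller of $p_h$ and the first key at the root of the main tree.

\begin{lemma}
\label{lem-search}
In step~{\rm 1(b)}, the set $X$ can be found with $O(k+d-d_0)$ comparisons, where $d_0$ is the smallest depth of a hit reservation, or $d_0=d$ if none is hit.
\end{lemma}
\begin{proof}
For $s=k,2k,4k,\dots$, join the heap-ordered tree of the keys of the main tree with the trees of free keys of the open reservations of depth at least $d-s$. There are at most $s+1$ trees, and the result has at most six children per node. Select the set $X_s$ of its $k$ smallest keys using Theorem~\ref{th-select}. Stop if $|X_s|=k$ and $\max X_s<p_{d-s-1}$. One round takes $O(s)$ comparisons.

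Every free key left out of a round is at least $p_{d-s-1}$, so $X_s=X$ when we stop. If $s\ge d-d_0$, then no key of $X$ is left out, and we do stop. The last value of $s$ is therefore at most $\max\{k,2(d-d_0)\}$, and the lemma follows by summing a geometric series.
\end{proof}

\begin{theorem}
\label{th-main}
The \pop\ problem can be solved deterministically in time $O(nm)=O(n^3)$ with at most
$$
ITLB+O(n)
$$
comparisons between keys in the worst case.
\end{theorem}
\begin{proof}
The algorithm above is correct by Lemma~\ref{lem-correct}. The potential is zero at the start, when each key is alone at a leaf, and at the end, when no key is left. So the number of comparisons equals the total cost of all operations. The initial use of Lemma~\ref{lem-repair} costs at most $0$.

For a dyadic interval $J$ of depth at most $h$, let
$$
\beta_J:=k_J+(h-d(J)+1)^3 .
$$
Whenever we delete keys assigned to slots of $J$, we apply Lemma~\ref{lem-delete} with $d=d(J)$. The leading terms of all these applications add up to $\sum_vd(J^*_v)$. We show that the remaining cost can be distributed so that each $J$ is charged $O(\beta_J)$.

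{\em Opening a reservation for $J$.} Since $j\ge d(J)$, detaching costs $O(\beta_J)$ by Lemma~\ref{lem-detach}. Selecting the candidates and joining the free keys cost $O(k_J)$. Updating the prefix minima costs $O(\beta_J)$.

{\em Closing the reservation of $J$}, whether it is hit or expires. We compare at most $k_J$ candidates with $\mu$. The side tree has fewer than $2k_J2^{d(J)}$ leaves, so the error term of Lemma~\ref{lem-delete} for deleting the assigned candidates is $O(\beta_J)$. Attaching the tree and updating the prefix minima also cost $O(\beta_J)$.

{\em Serving $J$.} Let $d:=d(J)$. In the bound of Lemma~\ref{lem-search}, we charge the term $O(k_J)$ to $J$. We charge the term $O(d-d_0)$, if it is nonzero, to the hit reservation of depth $d_0$; note that $d-d_0\le h-d_0$. The keys of $X$ are then deleted tree by tree. The main tree has $N<2k_J2^d$ leaves, so its error term is $O(\beta_J)$. If the reservation of $J'$ is hit, then $d(J')<d$, and the error term for its side tree is
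$$
O\big(k_{J'}2^{d(J')-d}+(h-d+1)^3\big)=O(\beta_{J'}).
$$
We charge it to $J'$. A reservation is hit at most once, because it is closed in the same step.

By Lemma~\ref{lem-packing},
$$
\sum_J\beta_J\le3n+\sum_{d=0}^h2^d(h-d+1)^3=3n+O(2^h)=O(n).
$$
The number of comparisons is therefore at most
\begin{align*}
\sum_{v\in V}d(J_v^*)+O(n)
&\le\sum_{v\in V}d(J_v)+O(n)&&\text{(Lemma~\ref{lem-packing})}\\
&\le nH(P)+O(n)&&\text{(Theorem~\ref{th-dyadic})}\\
&\le ITLB+O(n)&&\text{(Lemma~\ref{lem-KK}).}
\end{align*}

We turn to the running time. The preprocessing phase takes time $O(nm)$. In the ordering phase, keys descend only in Lemma~\ref{lem-detach}, by $O(\sum_J\beta_J)=O(n)$ levels in total. Hence they rise $O(nh)$ times in total. To find the nodes violating (I2), we keep the nodes that were just emptied, created or included in $A$ in buckets indexed by level, and examine them from the lowest level up. Each examination and each move of a key takes time $O(h)$. Selecting and joining take time $O(\sum_J\beta_J)$ overall. So the ordering phase runs in time $O(nh^2)$, which is $O(nm)$ because $m\ge n$.
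\end{proof}

To select the keys of given ranks, take for $P$ the weak order with a singleton layer for each requested rank and a layer for each nonempty gap.

\begin{corollary}
\label{cor-ms}
Let $0=r_0<r_1<\dots<r_q<r_{q+1}=n+1$, and let
$$
B:=\log n!-\sum_{i=0}^{q}\log\big((r_{i+1}-r_i-1)!\big).
$$
The keys of ranks $r_1,\dots,r_q$ among $n$ keys can be found deterministically, in polynomial time, with at most $B+O(n)$ comparisons.
\end{corollary}

\section{Tightness}
\label{sec-tight}

The term $O(n)$ in Theorem~\ref{th-main} cannot be replaced by $o(n)$: finding the minimum takes $n-1$ comparisons, while $ITLB=\log n$. The leaf-counting method of Fussenegger and Gabow~\cite{FG79} shows that a linear gap persists for larger values of $ITLB$, all the way up to $n\log n-O(n)$.

\begin{theorem}
\label{th-tight}
Let $n=qb$ with integers $q\ge1$ and $b\ge4$, and let $P$ be the weak order with $2q$ layers of sizes $1,b-1,1,b-1,\dots,1,b-1$, from the bottom up. Then $ITLB=n\log q+O(n)$, and every deterministic algorithm producing $P$ makes at least $ITLB+n/4$ comparisons in the worst case.
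\end{theorem}
\begin{proof}
Since $e(P)=((b-1)!)^q$, we have
$$
ITLB=\log\frac{n!}{(b!)^q}+q\log b ,
$$
and the first claim follows from Stirling's formula.

Fix a decision tree producing $P$. For an ordered partition $\Pi=(T_1,\dots,T_q)$ of $T$ into blocks of size $b$, consider the inputs in which each block lies entirely below the next. Let $D_\Pi$ be the subtree formed by the nodes that these inputs reach. The output at a leaf of $D_\Pi$ determines $\Pi$, as well as the minimum of each block. In particular, different partitions have disjoint sets of leaves.

Follow a path from the root to a leaf of $D_\Pi$, and record the graph of the comparisons made inside blocks. At any point, the components of a block can be placed one above another in any order without contradicting $\Pi$ or the previous answers. This has two consequences. First, each block is connected at the leaf, since its minimum is determined. Second, a comparison that merges two components of a block has both of its outcomes in $D_\Pi$. So every such path passes through at least $n-q$ nodes with two children in $D_\Pi$, and $D_\Pi$ has at least $2^{n-q}$ leaves.

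There are $n!/(b!)^q$ partitions. Hence the height of the decision tree is at least
$$
\log\frac{n!}{(b!)^q}+n-q=ITLB+n\Big(1-\frac{1+\log b}{b}\Big)\ge ITLB+\frac n4 ,
$$
where the last step uses $b\ge4$.
\end{proof}

\end{document}
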